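\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\sg}{\varsigma}

\title{Les canards de Painlev\'e:\\ weak canards and the outcome of dynamic jam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid body slipping on a rough surface can reach, in finite time, a singular point beyond which its equations of motion give no prediction. This is \emph{dynamic jam}. For Painlev\'e's rod with a compliant contact of stiffness $\eps^{-2}$, Kristiansen and Hogan proved that one special orbit, a strong canard, passes through this point. Their result needs an eigenvalue ratio $\xi$ to lie in $(0,1)$. They asked whether weak canards exist when $\xi>1$.

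In this paper we treat every $\xi>0$, resonances included, in any dimension. We prove that the outcome of the jam is decided by the sign of the first unbounded derivative of the rigid normal force. A positive sign gives an impact without collision, and a negative sign gives a short flight followed by the same impact. The impact continues for as long as the body slips, and we find its delay to leading order. If no derivative is unbounded and $\xi\notin\mathbb N$, there is a unique canard, strong or weak, and we obtain its optimal rate of convergence. The proof rests on an energy inequality for the high derivatives of the force.
\end{abstract}

\section{Introduction}

Painlev\'e \cite{Pain} observed that the equations for a rigid body slipping on a sufficiently rough surface may have several solutions, or none. The normal acceleration of the contact point has the form $b+p\lambda$, where $\lambda$ is the normal force, and these paradoxes occur where $p<0$. G\'enot and Brogliato \cite{GB} showed that a slipping rod can reach $p=0$ only at a point $P$ where $b$ also vanishes. For large friction an open set of orbits arrives there in finite time. This \emph{dynamic jam} is a generic feature of planar contact problems \cite{CV,Var}; see \cite{CHK} for the spatial problem.

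To continue the motion, one replaces the rigid constraint by a spring of stiffness $\eps^{-2}$, with damping, and lets $\eps\to0$. Hogan and Kristiansen \cite{HK} proved that this produces an \emph{impact without collision} when the rod starts at a fixed negative value of $p$. The passage through $P$ is more delicate. After a change of time, $P$ is a node with eigenvalue ratio $\xi$, and two papers have studied its regularization.

Kristiansen and Hogan \cite{KH} considered the rod with $\xi\in(0,1)$. Using blowup, they proved that the strong direction of the node gives rise to a canard, which separates lift-off from sticking among nearby orbits. They bounded its distance from the singular canard by $O(\eps^{\eta(7-2\xi)/24})$ for any $\eta<1$. They left open whether there is a meaningful weak canard for $\xi>1$.

Nordmark, V\'arkonyi and Champneys \cite{NVC} studied general planar mechanisms, with a different linear contact model, by matched asymptotics and simulation. They predicted an impact for $\xi<1$. For $\xi>1$ they predicted a canard, singled out by its smoothness, with momentary lift-off on one side of it. The two sides are exchanged whenever $\xi$ passes an integer. Their local analysis does not decide whether the impact continues until the body sticks.

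In this paper we prove these predictions for the nonlinear contact law of \cite{KH}, and we settle both open questions. To each rigid orbit that jams we attach a number $\A$, which measures the singularity of its normal force.
\begin{itemize}
\item If $\A\ne0$, the compliant body undergoes an impact that lasts as long as it slips. A short flight comes first exactly when $\A<0$. This holds for every $\xi>0$, and the delay is an explicit multiple of $(\eps\ln\eps^{-1})^{2/3}$ (Theorem~\ref{t1}).
\item Each simple zero of $\A$ gives a unique canard on Fenichel's slow manifold. It is $O(\eps)$-close to the singular canard, and $O(\eps^2)$-close in the slow variables. All zeros are simple when $\xi\notin\mathbb N$ (Theorem~\ref{t2}).
\item At any zero of $\A$, however degenerate, the first non-smooth term of the outer expansion decides the outcome (Theorem~\ref{t3}).
\end{itemize}

The main obstacle in \cite{KH} is that the fast oscillations of the contact are only weakly damped near $P$. For large $\xi$ they are amplified relative to the slow mode that decides the outcome. We avoid this by differentiating the equations, since each differentiation lowers $\xi$ by one. After enough steps, a single energy inequality holds on both sides of $P$. It shows that a high derivative of the force either stays bounded or acquires a sign that it can never lose.

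Several ingredients have antecedents. Regularity was used to select canards by Beno\^it \cite{Ben} at the folded node, and formally in \cite{NVC} for the present problem. Theorem~\ref{t3} is in the spirit of Matkowsky's resonance condition \cite{Mat}. Our energy is a damped version of a classical quadratic identity for third order equations \cite{Gre}, and its use above a regularity threshold resembles radial point estimates \cite{Vas}. The canard is found by Wa\.zewski's shooting argument.

The paper is organized as follows. Section~\ref{s2} introduces the rigid and compliant problems, and Section~\ref{s3} states the results. They are proved in Section~\ref{s4} and discussed in Section~\ref{s5}. Two technical proofs are placed in the Appendices.

\section{The Painlev\'e problem}\label{s2}

We write the equations of forward slip as
\begin{equation}\label{sys}
\dot x=X(x)+Z(x)\lambda,\qquad \dot y=w,\qquad \dot w=b(x)+p(x)\lambda,\qquad Zp\equiv0 .
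\end{equation}
Here $y$ is the height of the contact point, $x\in\mathbb R^d$ contains the other variables, and all functions are $C^\infty$. We write $Xf$ and $Zf$ for the derivatives of a function $f$ along $X$ and $Z$. The condition $Zp\equiv0$ holds because $p$ depends only on positions \cite{NVC}.

For the rod \cite{KH}, $x=(\theta,\phi,v)$ consists of the angle, the angular velocity and the slip velocity. With friction coefficient $\mu$ and inertia parameter $\alpha$,
\begin{gather*}
X=(\phi,0,-\phi^2\cos\theta),\qquad Z=(0,c_+,q_+),\qquad b=\phi^2\sin\theta-1,\qquad p=1-c_+\cos\theta,\\
c_+=-\alpha(\cos\theta-\mu\sin\theta),\qquad q_\pm=\alpha\sin\theta\cos\theta\mp\mu(1+\alpha\sin^2\theta).
\end{gather*}
In backward slip $q_-$ takes the place of $q_+$.

We shall often use the following identity, which follows by induction from the $x$-equation. For $i\ge0$,
\begin{equation}\label{id}
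(b+p\lambda)^{(i+1)}=p\lambda^{(i+1)}+\big((i+1)Xp+Zb\big)\lambda^{(i)}-R_i .
\end{equation}
Here $R_0=-Xb$, and $R_i$ is a finite sum of monomials
\begin{equation}\label{mono}
c(x)\,\lambda^{(j_1)}\cdots\lambda^{(j_n)},\qquad n\ge0,\quad j_l\le i-1,\quad \textstyle\sum_l(j_l+1)\le i+1 ,
\end{equation}
with smooth coefficients $c$.

\subsection{Constraint-based method}

The constraint $y=0$ gives $b+p\lambda=0$. We call the resulting solutions \emph{rigid}. A \emph{jam orbit} is a rigid solution $(x_0,\lambda_0)$ on $[0,t_*)$, with $p>0$ and $\inf\lambda_0>0$, which converges as $t\to t_*$ to a point $x_*$ where
\[
p=b=0,\qquad a:=-Xp(x_*)>0,\qquad \xi:=Zb(x_*)/a>0 .
\]
The point $x_*$ is an equilibrium of the desingularized field $pX-bZ$, with nonzero eigenvalues $-a$ and $-a\xi$.

\begin{proposition}\label{p1}
Let $x_0$ be a jam orbit. For each integer $i>\xi-1$ the limit
\begin{equation}\label{amp}
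\A=\lim_{t\to t_*}\frac{p^{\,i+1-\xi}\,\lambda_0^{(i)}}{a^i\,\Gamma(i+1-\xi)}
\end{equation}
exists, and it is independent of $i$. We call it the \emph{amplitude}.
\begin{itemize}
\item[(a)] We have $\lambda_0^{(i)}=O(1+p^{\xi-1-i-\vartheta})$ for all $i\ge0$ and $\vartheta>0$. If $\A=0$, all derivatives of $\lambda_0$ are bounded. Otherwise $\lambda_0^{(i)}$ is bounded for $i<\xi-1$ and tends to $(\operatorname{sign}\A)\infty$ for $i\ge\xi-1$. In particular $\A<0$ requires $\xi>1$. If $\xi>1$ or $\A=0$, then $\lambda_0\to\lambda_*>0$, where $Xb(x_*)=a(1-\xi)\lambda_*$.
\item[(b)] If negative forces are allowed, all nearby rigid solutions also reach $p=b=0$. The estimate in (a) is locally uniform, and $\A$ is a $C^1$ function of the initial point.
\item[(c)] Let $\A=0$. Let $(\hat x,\hat\lambda)$ solve the rigid equations linearized along $x_0$, with a forcing that is smooth on $[0,t_*]$. Then \eqref{amp} exists for $\hat\lambda$, and it vanishes if and only if all derivatives of $\hat\lambda$ are bounded. Without forcing it equals $d\A(\hat x(0))$. If $\xi\notin\mathbb N$, then $d\A\ne0$.
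\item[(d)] Let $d=2$. The forces on two distinct orbits into $x_*$, compared at equal $p$, differ by $(D+o(1))p^{\xi-1}$ with $D\neq0$. Their amplitudes differ by $D/\Gamma(1-\xi)$.
\end{itemize}
\end{proposition}
\begin{proof}
See Appendix~\ref{aA}.
\end{proof}

A jam orbit with $\A=0$ is a \emph{singular canard}. It is \emph{strong} if $\xi<1$ and \emph{weak} if $\xi>1$. For $\xi\notin\mathbb N$, the stable manifold of $x_*$ contains a smooth invariant curve tangent to the eigenvector of $-a$. For $\xi<1$ this is the strong stable manifold. For $\xi>1$ it is an axis of Sternberg's $C^\infty$ linearization of a nonresonant node \cite{Ste}. This curve is a singular canard precisely when $(1-\xi)Xb(x_*)>0$. The weak case is Case III of \cite{NVC}.

For the rod, $P=(\theta_1,\phi_1)$, where $\theta_1$ is the first zero of $p$ in $(0,\pi/2)$ and $\phi_1=\sqrt{\csc\theta_1}$. Here $Xb>0$, and $\xi<1$ exactly when $\mu>\mu_C=\frac4\alpha\sqrt{(1+\alpha)/3}$ \cite{KH}. We write $\gamma^s$ for its strong singular canard.

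\subsection{Compliance-based method}

As in \cite{KH}, we take $\lambda=0$ for $y>0$, and
\begin{equation}\label{law}
\lambda=\max\{0,\eps^{-1}F(\eps^{-1}y,w)\}\quad\text{for }y\le0,\qquad F(\hat y,w)=-\hat y-\delta w+O(\hat y^2+w^2),
\end{equation}
with $F$ smooth and $\delta>0$. The body is \emph{in contact} when $\lambda>0$. Put $Y=-\eps^{-2}y$ and $G(u,u')=F(-u,-u')$. In contact the equations become
\begin{equation}\label{con}
\dot x=X+Z\lambda,\qquad \eps^2\ddot Y+b+p\lambda=0,\qquad \eps\lambda=G(\eps Y,\eps^2\dot Y).
\end{equation}

\subsection{Slow-fast analysis}

In the fast variables $y_2=\eps^{-2}y$ and $w_2=\eps^{-1}w$, the critical manifold is $y_2=b/p$, $w_2=0$. It has an attracting part $S_a$, where $p>0>b$, and a part $S_r$ of saddle type, where $p<0<b$. Compact pieces perturb to slow manifolds $S_{a,\eps}$ and $S_{r,\eps}$, which are $C^r$ in $(x,\eps)$. We always take $r$ as large as needed. We use two standard consequences of Fenichel's theory \cite{Fen,Jon}.
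\begin{itemize}
\item[(F1)] Suppose a rigid solution has $p>0$ and $\lambda>0$ on $[0,t']$. Take compliant solutions whose slow initial data converge to its initial point, and whose fast initial data lie in a small fixed neighbourhood of $S_a$. They stay in contact, and $(x,\lambda,Y)$ converges to the rigid $(x,\lambda,\lambda)$ in $C^r$ on compact subintervals of $(0,t']$. Solutions starting on $S_{a,\eps}$ are $C^r$ functions of $t\in[0,t']$, of the initial point and of $\eps\ge0$.
\item[(F2)] Near a point of $S_r$, the local stable manifold $W^s(S_{r,\eps})$ is a hypersurface that converges in $C^1$ as $\eps\to0$. Orbits on it follow $S_{r,\eps}$ for a time of order one. Orbits that leave along the two opposite unstable directions lie on its two sides.
\end{itemize}

\section{Main Results}\label{s3}

Let $\Psi^I$ be the flow of $Z$. It describes the change in $x$ caused by a normal impulse $I$. Fix any $I_1>0$ such that $\Psi^{I_1}(x_*)$ is defined; $I_1$ need not be small. Compliant solutions \emph{undergo an impact} if they receive the impulse $\int\lambda\,dt=I_1$ during a time interval of length $o(1)$ on which $\lambda\to\infty$. They \emph{lift off} if $\lambda$ falls to zero at a time when $w>0$ and $b>0$. We put
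\[
\tau_\eps(\kappa)=a^{-1/3}\big(\kappa\,\eps\ln\eps^{-1}\big)^{2/3}.
\]

\begin{theorem}\label{t1}
Let $x_0$ be a jam orbit with $\A\ne0$. Consider compliant solutions with $x(0)\to x_0(0)$, whose fast initial data lie in a small fixed neighbourhood of $S_a$. Then $p$ first vanishes at a time $t_\eps\to t_*$. For each $I\in(0,I_1]$, the impulse received since $t_\eps$ reaches $I$ at a time
\[
t_\eps+(1+o(1))\,\tau_\eps(\kappa),
\]
and at that time $x\to\Psi^I(x_*)$, $w\to0$ and $\lambda\to\infty$. Up to that time the following holds.
\begin{itemize}
\item[(a)] If $\A>0$, contact is never lost, and $\kappa=\xi$.
\item[(b)] If $\A<0$, there is exactly one flight. It begins at $t_\eps+(1+o(1))\tau_\eps(\xi-1)$ and ends at $t_\eps+(1+o(1))\frac{\xi+2}{\xi-1}\tau_\eps(\xi-1)$. In this case $\kappa=1+(\xi+2)^{3/2}(\xi-1)^{-1/2}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Let $x_0$ be a singular canard. Let $x^0(\sigma)$ be a smooth curve with $x^0(0)=x_0(0)$, along which $\A'(0)>0$. Such curves exist whenever $\xi\notin\mathbb N$. Consider the solutions that start on $S_{a,\eps}$ above $x^0(\sigma)$, and fix an integer $k\ge\xi+1$. Then there are $T>t_*$ and $\sigma_0,c>0$ such that $x_0$ extends to a $C^k$ rigid solution on $[0,T]$, and the following holds for all small $\eps$.
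\begin{itemize}
\item[(a)] There is exactly one $\sigma_c\in[-\sigma_0,\sigma_0]$ whose orbit stays near the singular canard up to time $T$ and then lies in $W^s(S_{r,\eps})$.
\item[(b)] This canard satisfies
\[
|\sigma_c|+\|x-x_0\|_{C^k[0,T]}+\|\lambda-\lambda_0\|_{C^k[0,T]}=O(\eps^2),
\]
together with $y_2=-\lambda_0+O(\eps)$ and $w_2=-\eps\dot\lambda_0+O(\eps^2)$.
\item[(c)] Solutions with $\sigma_c+e^{-c/\eps}<\sigma\le\sigma_0$ undergo an impact without losing contact. Solutions with $-\sigma_0\le\sigma<\sigma_c-e^{-c/\eps}$ lift off.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t3}
Let $x_0$ be a singular canard, with any $\xi>0$. Consider a solution starting on $S_{a,\eps}$ above a point that is smooth in $\eps$ and equals $x_0(0)$ at $\eps=0$. Let $\sum_j\eps^j\lambda_j(t)$ be the expansion of its force on $[0,t_*)$. Suppose $\lambda_j$ is the first term with an unbounded derivative, and let $\A_j\neq0$ be its amplitude \eqref{amp}. If $\A_j>0$, the solution undergoes an impact without losing contact. If $\A_j<0$, it lifts off.

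In particular, $\sigma_c$ in Theorem~\ref{t2} has a complete asymptotic expansion in powers of $\eps$. It is the unique series that makes every $\lambda_j$ smooth up to $t_*$.
\end{theorem}

\begin{corollary}\label{c1}
Consider the rod with $\mu>\mu_C$.
\begin{itemize}
\item[(a)] Let a jam orbit other than $\gamma^s$ reach $P$ with slip velocity $v_*>0$. Then the compliant rod stays in contact and sticks at time $t_\eps+(1+o(1))\tau_\eps(\xi)$. At that time
\[
(\theta,\phi,w)\to\Big(\theta_1,\ \phi_1+\frac{v_*}{\sin\theta_1+\mu\cos\theta_1},\ 0\Big).
\]
\item[(b)] The distance of the canard from $\gamma^s$ in $(y_2,w_2,\theta,\phi)$ is of exact order $\eps$. In the $(\theta,\phi)$-plane it is $O(\eps^2)$.
\end{itemize}
\end{corollary}

\begin{remark}
Let $d=2$ and $\xi\notin\mathbb N$. By Proposition~\ref{p1}(d), orbits with a larger force than the singular canard have $\operatorname{sign}\A=(-1)^{\lfloor\xi\rfloor}$. This is the exchange of sides predicted in \cite{NVC}. For $\xi\in\mathbb N$, all orbits into $x_*$ have the same amplitude. If it is nonzero, they all have the same fate, and none of them is the limit of a canard. If it is zero, Theorem~\ref{t3} applies.
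\end{remark}

\begin{remark}
In a general mechanism the coefficients in \eqref{sys} may also depend on $(y,w)$. This is covered by adjoining copies of $y$ and $w$ to $x$. In Theorem~\ref{t2} the initial curve must then be moved by $O(\eps^2)$ so that the copies agree with the originals. This does not affect the proof.
\end{remark}

\section{Proofs of the main results}\label{s4}

Throughout, $m\ge\xi+1$ is an integer and $\eta>0$ is small. The constants $c,C$, and those implied by $O(\eta)$ and $\asymp$, depend only on the system, the jam orbit, $m$ and $I_1$. The letter $K$ denotes constants that may depend on all earlier choices, but not on $\eps$. We write $t_\eps$ for the zero of $p$, and put
\[
\rho=|p|+\eps^{2/3},\qquad \Omega=\frac{\sqrt\rho}{\eps},\qquad \Phi(t)=\frac{2\sqrt a}{3\eps}(t-t_\eps)^{3/2},\qquad \Lambda=\frac23\ln\eps^{-1}.
\]
Thus $\Phi=\kappa\Lambda$ means $t-t_\eps=\tau_\eps(\kappa)$.

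\subsection{The energy inequality}

We use an abstract setting, because we shall also apply the inequality to differences of solutions. Given smooth functions $p,\lambda,Y$ on $[t_0,t_e]$, put
\[
B_i=\eps^2Y^{(i+2)}+p\lambda^{(i)},\qquad \mathcal N=\lambda-Y-\eps\delta\dot Y .
\]
Let $\|\cdot\|_q$ be the norm of $L^q(t_0,t)$. We call $(\lambda,Y)$ \emph{admissible at level $m$} if the following two conditions hold.
\begin{itemize}
\item[(H1)] We have $t_e-t_0\le\eta^2$, $|p|\le\eta^2$ and $|\dot p+a|\le\eta$. At $t_0$, the derivatives of $\lambda$ and $Y$ of order at most $m+9$ are bounded by $K$.
\item[(H2)] For all $t\le t_e$, $q\in\{2,\infty\}$ and $m-1\le i\le m+7$,
\[
\|B_{i+1}-a(i+1-\xi)\lambda^{(i)}\|_q\le\eta\|\lambda^{(i)}\|_q+K,\qquad
\|\mathcal N^{(i)}\|_q\le\eps\big(\eta\|Y^{(i+1)}\|_q+K\big).
\]
\end{itemize}

\begin{proposition}\label{p2}
Let $(\lambda,Y)$ be admissible at level $m$, with $\eta$ small. Then $\|Y^{(m)}\|_\infty\le C\|\lambda^{(m)}\|_\infty+K$. Moreover there is $M_0$, depending only on $\eta$ and the constant in (H1)--(H2), with the following property. Suppose that $M:=\sg\lambda^{(m)}(t_1)\ge M_0$, where $\sg=\pm1$. Then, on $[t_1,t_e]$, the function $\ell=\sg\lambda^{(m+1)}$ satisfies:
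\begin{itemize}
\item[(i)] $\ell\ge1$ and $\sg Y^{(m+1)}\asymp\ell$;
\item[(ii)] where $p\ge0$, $\ \ell\asymp M\rho(t_1)^{-1}\big(\rho(t_1)/\rho\big)^{m+2-\xi+O(\eta)}$;
\item[(iii)] where $p\le0$, $\ \dot\ell\asymp\Omega\ell$ and $\ell\le C\Omega|\lambda^{(m)}|$. If also $t_1\le t_\eps$, then
\[
\ln\big(\ell(t)/\ell(t_\eps)\big)=(1+O(\eta))\Phi(t)+O(K).
\]
\end{itemize}
Statement (i) also holds for $\eps=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the energy.} For $m\le i\le m+6$ put
\[
Q_i=\eps^2(Y^{(i+1)})^2+p(\lambda^{(i)})^2-2B_i\lambda^{(i)} .
\]
Since $\dot B_i=B_{i+1}+\dot p\lambda^{(i)}$, differentiation gives
\[
\dot Q_i=-2\eps^2Y^{(i+2)}\big(\eps\delta Y^{(i+2)}+\mathcal N^{(i+1)}\big)-\dot p\,(\lambda^{(i)})^2-2B_{i+1}\lambda^{(i)} .
\]
We integrate and use (H2) with $q=2$. The damping term absorbs $\mathcal N$, up to a constant. The coefficient of $\|\lambda^{(i)}\|_2^2$ is at most $-a(2i+1-2\xi)+3\eta$. Hence, whatever the sign of $p$,
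\begin{equation}\label{en}
Q_i(t)+a\|\lambda^{(i)}\|_2^2\le K .
\end{equation}
By (H1) and (H2), $\|B_i\|_\infty\le C\|\lambda^{(i-1)}\|_\infty+K\le C\eta^2\|\lambda^{(i)}\|_\infty+K$. So \eqref{en} gives $\eps\|Y^{(i+1)}\|_\infty\le C\eta\|\lambda^{(i)}\|_\infty+K$, and therefore
\begin{equation}\label{Yl}
\|Y^{(i)}-\lambda^{(i)}\|_\infty\le C\eta\|\lambda^{(i)}\|_\infty+K .
\end{equation}
This proves the first assertion.

\emph{Step 2: the signs are locked.} Let $m\le i\le m+5$. At a zero of $\lambda^{(i+1)}$ we have $Q_{i+1}\ge0$. By \eqref{en}, $|\lambda^{(i)}|$ is then bounded by a constant $K_0$ at all earlier times. After the last such zero, or throughout if there is none, $\lambda^{(i)}$ is monotone. Hence, once $\|\lambda^{(i)}\|_\infty>K_0$, this norm equals $|\lambda^{(i)}(t)|$, and $\lambda^{(i+1)}$ has the sign of $\lambda^{(i)}$.

For $t\ge t_1$, (H1) shows that all these norms are at least $M-K$. So, if $M_0$ is large,
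\[
\ell_i:=\sg\lambda^{(i)}=\|\lambda^{(i)}\|_\infty\ge M-K,\qquad \sg Y^{(i)}=(1+O(\eta))\ell_i,\qquad Q_{i+1}<0 .
\]
The second relation follows from \eqref{Yl}, and the third from \eqref{en} and $\|\lambda^{(i+1)}\|_2\ge\ell_i-K$. This proves (i).

\emph{Step 3: the rates.} Put $\omega_i=\ell_{i+1}/\ell_i$. We integrate the derivative of $(\lambda^{(i+1)})^2$ from the last zero of $\lambda^{(i+1)}$, or from $t_0$. This gives $\ell_{i+1}^2\le K+4\ell_i\ell_{i+2}$. Thus $\omega_i\le5\omega_{i+1}$ for $m\le i\le m+3$. Next, (H2) with $q=\infty$ gives
\begin{equation}\label{rec}
(1+O(\eta))\,\eps^2\omega_i\omega_{i+1}\omega_{i+2}+p\,\omega_i=a(i+1-\xi)+O(\eta),\qquad m\le i\le m+2 .
\end{equation}

Suppose $p\ge0$. Then $c\eps^2\omega_i^3+p\omega_i\le C$, so $\omega_i\le C/\rho$ for these $i$. Inserting this in \eqref{rec} with $i=m$, we find $\omega_m\asymp1/\rho$ and
\[
\rho\,\omega_m=a(m+1-\xi)+O(\eta)+O(\eps^{2/3}/\rho).
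\]
Integration gives (ii).

Suppose $p\le0$. Then $c\eps^2\omega_i^3\le|p|\omega_i+C$, so $\omega_i\le C\Omega$ for $m\le i\le m+2$. By \eqref{rec} with $i=m$, we have $\eps^2\omega_{m+1}\omega_{m+2}\ge c(|p|+1/\Omega)\ge c\rho$. Hence $\omega_{m+1}\asymp\omega_{m+2}\asymp\Omega$. For $i=m+1,m+2$, the inequality $Q_{i+1}<0$ now gives
\[
\eps^2\omega_{i+1}^2\le(1+C\eta)(|p|+C/\omega_i)\le(1+C\eta)(|p|+C\eps^{2/3}).
\]
On the other hand, \eqref{rec} with $i=m+1$ gives $\eps^2\omega_{m+2}\omega_{m+3}\ge(1-C\eta)|p|$. Therefore $\omega_{m+2}=(1+O(\eta)+O(\eps^{2/3}/\rho))\Omega$. We integrate this and use $\ell\asymp\ell_{m+2}/\Omega$. The errors are $O(\eta\Phi+\Phi^{1/3}+1)$, which proves (iii).
\end{proof}

The next lemma shows that a solution is admissible for as long as its impulse is small. The force itself may be large.

\begin{lemma}\label{l1}
Given $\eta$, there is $\nu\in(0,\eta)$ such that the following holds for each $t_0<t_*$ close enough to $t_*$. Let a compliant solution be close to the jam orbit, in the sense of (F1), up to time $(t_0+t_*)/2$. Then it is admissible at level $m$ on any interval $[t_0,t_e]$, with $t_e\le2t_*-t_0$, on which
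\begin{equation}\label{reg}
\lambda>0\qquad\text{and}\qquad I(t):=\int_{t_0}^t\lambda\le\nu .
\end{equation}
The constant $K$ does not depend on the solution. On such an interval $y<0$ and $|x-x_*|\le C\eta$. Nearby rigid solutions are admissible with $\eps=0$ and $Y=\lambda$, as long as $\int_{t_0}^t|\lambda|\le\nu$.
\end{lemma}
\begin{proof}
See Appendix~\ref{aB}.
\end{proof}

From now on $t_0$ is fixed so that also $\int_{t_0}^{t_*}\lambda_0<\nu/20$.

\subsection{The impact}

We now consider impulses that are not small. Put $U=-\sqrt{|p|}\,y/\eps$, $W=-w$ and $V=U+W$.

\begin{lemma}\label{l2}
Suppose that at a time $t_3$ we have $|x-x_*|\le C\eta$, $-C\eta^2\le p<0$, $U\ge0$, $W>0$ and $V\le C|p|$. Suppose also that at this time, as $\eps\to0$,
\[
|p|\Omega\to\infty,\qquad \Omega^2V\to\infty,\qquad b/(\Omega V)\to0 .
\]
Then the solution stays in contact, with $w<0$, until it has received a further impulse $I_1$. Meanwhile:
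\begin{itemize}
\item[(i)] $V=O(|p|)$ and $\dot V=(1+O(\eta))\Omega V$;
\item[(ii)] the impulse received since $t_3$ is $O(V/|p|)$. Once $\int_{t_3}^t\Omega\ge2$, this impulse is $\asymp V/|p|$, and $\lambda\asymp\Omega V/|p|$;
\item[(iii)] $\dot p=-a+O(\eta)$ while $V\le\nu|p|$, and the remaining time is at most $K/\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
We work on the largest interval on which the new impulse is at most $I_1$ and
\[
U\ge0,\quad W>0,\quad V\le C_1|p|,\quad |b|\le\eta\Omega V,\quad \tfrac12|p(t_3)|\le|p|\le C_1\eta^2,\quad t-t_3\le\eta^2,
\]
where $C_1$ is large. There $x$ stays in a compact set and both arguments of $F$ are $O(\eta)$. So $\lambda>0$ and $|p|\lambda=\Omega(U+O(\eta)V)$.

Let a prime denote $\Omega^{-1}d/dt$. Since $Zp=0$, both $p'/p$ and $\Omega'/\Omega$ are $O(1/(|p|\Omega))=o(1)$. Hence
\[
U'=W+O(\eta)V,\qquad W'=U+O(\eta)V,\qquad (b/\Omega)'=O(\Omega^{-2})+o(V).
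\]
It follows that $V'=(1+O(\eta))V$. So $\Omega^2V$ increases and $b/\Omega$ remains $o(V)$. The signs persist, because $\dot U>0$ when $U=0$ and $W'>0$ when $W=0$. Also $(U-W)'=-(U-W)+O(\eta)V$, so $U\ge V/4$ after one unit of the new time. This gives (ii), and (ii) keeps $V$ below $C_1|p|$.

While $V\le\nu|p|$ the impulse is $O(\nu)$, so $\dot p=-a+O(\eta)$. This phase lasts a time $o(1)$, because $V\ge\eps^2$ and $\Omega\ge\eps^{-2/3}$. After it, by (ii), the impulse $I_1$ is reached within a time $K/\Omega=o(|p|)$. In that time $p$ changes by a factor $1+o(1)$. Thus the interval ends only when the impulse equals $I_1$.
\end{proof}

\subsection{Escape from the singular point}

\begin{proposition}\label{p3}
Fix $\chi>0$. Consider solutions as in Lemma~\ref{l1} that satisfy \eqref{reg} up to a time $t_1=t_1(\eps)\le2t_*-t_0-4\chi$. Suppose that $\lambda,\dots,\lambda^{(m)}$ are bounded at $t_1$, uniformly in $\eps$, and that $M=\sg\lambda^{(m)}(t_1)\ge M_0$. Let $\Pi$ be the Taylor polynomial of $\lambda$ at $t_1$ of degree $m$. Assume that $\Pi>0$ on $[t_1,t_1+4\chi]$, and that
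\begin{equation}\label{E}
|p(t_1)|\le2a\chi,\qquad I(t_1)\le\nu/10,\qquad \sum_{i=0}^m|\lambda^{(i)}(t_1)|\chi^{i+1}\le c_0\nu ,
\end{equation}
where $c_0$ is a small constant. Put $t_2=\max(t_1,t_\eps)$. If $\sg=1$, the solution undergoes an impact without losing contact. If $\sg=-1$, the force falls to zero. Both events occur by time $t_2+O((\eps\ln\eps^{-1})^{2/3})$.
\end{proposition}

\begin{proof}
We work while \eqref{reg} holds; note that $t_2\le t_1+3\chi$. Put $f=\sg(\lambda-\Pi)$ and $f^{(-1)}=\int_{t_1}^tf$. Since $f^{(m+1)}=\ell>0$, all $f^{(i)}$ with $-1\le i\le m$ are nonnegative and increasing. The Taylor polynomial of $Y$ at $t_1$ has bounded coefficients. So Proposition~\ref{p2}(i) gives
\begin{equation}\label{Yf}
\sg Y^{(i)}+O(K)\asymp f^{(i)},\qquad 0\le i\le m .
\end{equation}

Choose a non-integer $\xi'>0$ slightly below $\xi-C\eta$, with $\xi'>1$ if $\xi>1$. If $t_2>t_1$, Proposition~\ref{p2}(ii) gives
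\[
f^{(i)}(t_2)\le CM\rho(t_1)^{m+1-\xi'}\int_{\eps^{2/3}}^{\rho(t_1)}\rho^{\xi'-2-i}\,d\rho .
\]
In all cases, therefore,
\begin{equation}\label{f2t}
f^{(i)}(t_2)\le K\big(1+\eps^{\frac23(\xi'-1-i)}\big),\qquad f^{(-1)}(t_2)\le Cc_0\nu,\qquad f(t_2)\le CM\chi^m\ \text{ if }\xi>1 .
\end{equation}

For $t\ge t_2$ write $f=f_1+f_2$, where $f_1$ is the Taylor polynomial of $f$ at $t_2$ of degree $m$. We normalize the primitives by $f_2^{(-1)}(t_2)=0$. By Proposition~\ref{p2}(iii), for $t_2\le s\le t$ the ratio $\ell(s)/\ell(t)$ lies between $e^{-C\Omega(t)(t-s)}$ and $e^{-c\Omega(t)(t-s)}$. Taylor's formula then gives, for $-1\le i\le m$,
\begin{equation}\label{f2}
f_2^{(i)}\le C\Omega^{i-m-1}\ell,\qquad\text{and}\qquad f_2^{(i)}\ge c\,\Omega^{i-m-1}\ell\ \text{ if }\ \Omega(t)(t-t_2)\ge1 .
\end{equation}
Now $\ell\ge\exp(c(t-t_2)^{3/2}/\eps)$, whereas $f^{(-1)}\le2\nu$. So \eqref{reg} must fail by time $t_2+C(\eps\ln\eps^{-1})^{2/3}$. Until then, by \eqref{f2t},
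\begin{equation}\label{f1}
0\le f_1^{(i)}(t)-f^{(i)}(t_2)\le\eps^{-o(1)}\big(\eps^{2/3}+\eps^{\frac23(\xi'-1-i)}\big).
\end{equation}

If $\sg=-1$, then $\lambda\le\Pi$, so $I$ stays below $\nu$ by \eqref{E}. Hence $\lambda$ reaches zero.

If $\sg=1$, then $\lambda\ge\Pi>0$. So $I$ reaches $\nu$ at a time $t_3$. By \eqref{E}, \eqref{f2t} and \eqref{f1}, we have $t_3>t_2$ and $f_2^{(-1)}(t_3)\asymp\nu$. Thus $\ell(t_3)\ge c\nu\Omega^{m+2}$. On the other hand, Proposition~\ref{p2} bounds $\ell(t_2)$ by $K\eps^{\frac23(\xi'-2-m)}$ if $t_2>t_1$, and by $K\Omega$ if $t_2=t_1$. Hence $\ell(t_3)/\ell(t_2)\to\infty$. It follows that $\Omega(t_3)(t_3-t_2)\to\infty$, and so $|p|\Omega\to\infty$ at $t_3$. Now \eqref{Yf}--\eqref{f1} give, at $t_3$,
\begin{equation}\label{t3eq}
\ell\asymp\nu\Omega^{m+2},\qquad Y\asymp\nu\Omega,\qquad \dot Y\asymp\nu\Omega^2 .
\end{equation}
Thus $U\asymp W\asymp\nu|p|$, and Lemma~\ref{l2} applies. The further impulse $I_1$ arrives within a time $K/\Omega$. During this time $Y$ increases, so $\lambda\to\infty$.
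\end{proof}

\subsection{Combining the results to prove Theorem~\ref{t1}}

Put $\sg=\operatorname{sign}\A$, and take $t_1=t_*-\chi$ with $\chi$ small and fixed. By Proposition~\ref{p1}(a), as $\chi\to0$ we have $\sg\lambda_0^{(m)}(t_1)\to\infty$ and $\lambda_0^{(i)}(t_1)\chi^{i+1}\to0$. If $\A>0$, all derivatives of $\lambda_0$ are bounded below, so $\Pi>0$. If $\A<0$, then $\xi>1$, and for small $\chi$ we have $\Pi=\lambda_*+O(\eta)$ and $M\chi^m\le\eta$. By (F1), Proposition~\ref{p3} applies, with $t_2=t_\eps$. Proposition~\ref{p2}(ii) gives
\begin{equation}\label{l0}
\ln\ell(t_\eps)=(m+2-\xi+O(\eta))\Lambda .
\end{equation}
At all later times considered here, $\ln\Omega=(1+o(1))\Lambda$.

\emph{The case $\A>0$.} By \eqref{t3eq}, \eqref{l0} and Proposition~\ref{p2}(iii), we have $\Phi(t_3)=(\xi+O(\eta))\Lambda$. The rest of the impulse takes a time $K/\Omega$, in which $\Phi$ changes by $O(K)$.

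\emph{The case $\A<0$.} By \eqref{f2t} and \eqref{f1}, $f_1=O(\eta)$. So the force vanishes at a time $t_l>t_\eps$ at which $f_2\asymp1$. As in the previous proof, $\ell(t_l)/\ell(t_\eps)\to\infty$, and \eqref{f2} gives $\ell(t_l)\asymp\Omega^{m+1}$. Therefore
\[
\Phi(t_l)=(\xi-1+O(\eta))\Lambda .
\]

Put $\Delta=t_l-t_\eps$; then $\Omega\Delta\to\infty$. By \eqref{Yf} and \eqref{f2t}, $b(t_\eps)=-\eps^2\ddot Y(t_\eps)=o(\eps^{2/3})$. By \eqref{f2}, $\int_{t_\eps}^{t_l}f_2=O(1/\Omega)=o(\Delta)$. We integrate $\dot b=Xb+\lambda Zb$ and use $Xb(x_*)=-a(\xi-1)\lambda_*$. With \eqref{Yf}--\eqref{f1}, this gives at $t_l$
\[
b=(a\lambda_*+O(\eta))\Delta,\qquad 0<w\asymp\eps^2\Omega=o(\Delta^2),\qquad |y|\le K\eps^2=o(\Delta^3).
\]
While $w>0$ and $b>0$ the function $F$ decreases, so the force stays zero and $y$ becomes positive. In free flight $\dot b=-a(\xi-1)\lambda_*+O(\eta)$. With $s=t-t_l=O(\Delta)$, we therefore have
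\[
y=a\lambda_*\Big(\tfrac12\Delta s^2-\tfrac16(\xi-1)s^3\Big)+O(\eta\Delta^3),
\]
and the corresponding expansion holds for $w$. Since $\ddot y$ is decreasing, the body first lands at $s=(3/(\xi-1)+O(\eta))\Delta$. At that time
\[
\Phi=\big((\xi+2)^{3/2}(\xi-1)^{-1/2}+O(\eta)\big)\Lambda,\qquad U=0,\qquad W\asymp\Delta^2,\qquad |p|\asymp\Delta,\qquad b=O(\Delta).
\]
So Lemma~\ref{l2} applies. An impulse of order one requires $V$ to grow from $\eps^{4/3+o(1)}$ to $\eps^{2/3+o(1)}$. This adds $(1+O(\eta))\Lambda$ to $\Phi$.

In both cases, fix $I\in(0,I_1]$ and take $\eta$ small compared with $I$. By Lemma~\ref{l2}, when the impulse reaches $I$ we have $\lambda\to\infty$ and $w=O(|p|)\to0$. The elapsed time is $o(1)$ and $\lambda\ge0$, so $x=\Psi^I(x(t_\eps))+o(1)$. Finally $t_\eps-t_*$ and $x(t_\eps)-x_*$ are $O(\eta)$. Since $\eta$ is arbitrary, the theorem follows.\qed

\subsection{Orbits near a singular canard}\label{block}

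Now let $\A=0$. We take $m=k+8$, where $k\ge\xi+1$, and fix $\eta$, $\nu$ and $t_0$. Fix $M\ge M_0$ with $M>\sup|\lambda_0^{(m)}|+1$. We say that a solution is \emph{in the block} as long as $|\lambda^{(m)}|\le M$. In the block, $\lambda$ and $Y$ are bounded in $C^m$ by a constant $K_1$, by Proposition~\ref{p2}.

Let $T=t_*+\chi$, where $\chi$ is small compared with $t_*-t_0$ and $K_1^{-1}$. By (F1), solutions that start close enough to $x_0(0)$ are in the block up to time $t_*-\chi$. After that, $\lambda=\lambda_*+O(K_1\chi)$ while they remain in it, so \eqref{reg} continues to hold.

Suppose that $\sg\lambda^{(m)}$ reaches $M$ at a first time $t_1\le T$. The crossing is transversal, by Proposition~\ref{p2}(i), and the hypotheses of Proposition~\ref{p3} hold. If $\sg=1$, the solution undergoes an impact. If $\sg=-1$, the force vanishes at a time when $f=\Pi\ge\lambda_*/2$. By monotonicity, $\dot f\ge c/\chi$ and $\ddot f\ge c/\chi^2$ at that time. The constant in \eqref{Yf} is independent of $\chi$. Hence $w=-\eps^2\dot Y>0$ and $b=-\eps^2\ddot Y>0$, and the solution lifts off.

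\begin{lemma}\label{l3}
Let a solution be in the block up to a time $t_e\le T$, and let $\xi+1\le m'\le m$. Suppose that $(\bar x,\bar\lambda,\bar Y)$ satisfies the last equation in \eqref{con} exactly, and the other two up to errors that are $O(h)$ with all derivatives. Suppose that $\bar\lambda$ and $\bar Y$ are bounded in $C^{m'+8}$. Put
\[
(\hat x,\hat\lambda,\hat Y)=h^{-1}(x-\bar x,\lambda-\bar\lambda,Y-\bar Y),
\]
and assume that these functions and their derivatives of order at most $m'+9$ are bounded at a time $t_0'$. If $t_e-t_0'$ is small enough, depending only on $\eta$, $K_1$ and the bounds on $\bar\lambda,\bar Y$, then $(\hat\lambda,\hat Y)$ is admissible at level $m'$ on $[t_0',t_e]$.
\end{lemma}

\begin{proof}
We subtract the identities \eqref{id} for the two triples, and likewise the expressions for $\mathcal N^{(i)}$ given by the chain rule. For $i\le m+7$, each product contains at most one derivative of order greater than $m$. We expand the difference of two products so that this factor is either the differenced one or a barred one.

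Then $\hat B_{i+1}+((i+1)Xp+Zb)\hat\lambda^{(i)}$ is a linear combination of $1,\hat x,\hat\lambda,\dots,\hat\lambda^{(i-1)}$ with bounded coefficients. Similarly, $\eps^{-1}\hat{\mathcal N}^{(i)}$ is such a combination of $\hat Y,\dots,\hat Y^{(i)},\eps\hat Y^{(i+1)}$. Gronwall's inequality bounds $\hat x$ in terms of its initial value and $\int(1+|\hat\lambda|)$. Repeated use of $\|g\|_q\le|g(t_0')|+(t_e-t_0')\|\dot g\|_q$ now gives (H2).
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}

We fix $t_0'<t_*$ close enough to $t_*$ for Lemma~\ref{l3} and for Step~3 below, and take $\chi<t_*-t_0'$. We then take $\sigma_0$ so small that, for $|\sigma|\le\sigma_0$, the rigid solution reaches $p=0$ before time $T$ and $\A(\sigma)$ has the sign of $\sigma$. In this subsection implied constants may depend on these choices.

\emph{Step 1: shooting.} Let $\Sigma_\pm$ be the set of $\sigma\in[-\sigma_0,\sigma_0]$ for which the solution leaves the block before time $T$, with $\sg=\pm1$. These sets are relatively open and disjoint. Let $\Sigma_0$ be their complement.

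For fixed $\sigma\ne0$, the rigid solution leaves the block before it reaches $p=0$. It does so with the sign of $\A(\sigma)$, by Proposition~\ref{p2}(i) with $\eps=0$. By (F1), the compliant solution does the same, locally uniformly in $\sigma$. Hence $\pm\sigma_0\in\Sigma_\pm$. So $\Sigma_0$ is nonempty, and it shrinks to $\{0\}$ as $\eps\to0$. By connectedness, every point above $\Sigma_0$ is in $\Sigma_+$, and every point below it is in $\Sigma_-$.

\emph{Step 2: $\Sigma_0$ is exponentially small.} Let $\sigma_1<\sigma_2$ belong to $\Sigma_0$. We apply Lemma~\ref{l3} to the two solutions, with $h=\sigma_2-\sigma_1$ and $m'=k$. On compact subintervals of $[0,t_*)$, the quotient $\hat\lambda$ converges with its derivatives to the rigid variation $\partial_\sigma\lambda$. By Proposition~\ref{p1}(c), $\partial_\sigma\lambda^{(k)}\to+\infty$ as $t\to t_*$. So Proposition~\ref{p2} applies to $\hat\lambda$ from some fixed time before $t_*$. It gives $\hat\lambda^{(k+1)}(T)\ge e^{2c/\eps}$. Since $h\hat\lambda^{(k+1)}$ is bounded, $\Sigma_0$ has diameter at most $e^{-c/\eps}$. With Section~\ref{block}, this proves (c) for any $\sigma_c\in\Sigma_0$.

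\emph{Step 3: the rate of convergence.} Solutions with $\sigma\in\Sigma_0$ are bounded in $C^m[0,T]$. A subsequence converges to a $C^{m-1}$ rigid solution that extends $x_0$. Let $\tilde x=x-x_0$ and $\tilde\lambda=\lambda-\lambda_0$, for any $\sigma\in\Sigma_0$.

We have $b+p\lambda=-\eps^2\ddot Y$. On compact subintervals of $[0,t_*)$, the solution is therefore $O(\eps^2)$-close in $C^k$ to the rigid solution with the same $\sigma$. On $[t_0',T]$, subtraction in \eqref{id} gives
\[
p\tilde\lambda^{(k+1)}-\big(a(k+1-\xi)+O(\eta)\big)\tilde\lambda^{(k)}=O\Big(\eps^2+|\tilde x|+\sum_{j<k}|\tilde\lambda^{(j)}|\Big),
\]
where the constant on the right is independent of $t_0'$.

At a maximum of $|\tilde\lambda^{(k)}|$ on $[t_0',T]$ we have $p\tilde\lambda^{(k)}\tilde\lambda^{(k+1)}\le0$. This is also true at the endpoints, because $p(t_0')>0>p(T)$. So $\max|\tilde\lambda^{(k)}|$ is bounded by a constant times the maximum of the right hand side. The latter is at most $K(|\sigma|+\eps^2)+O(T-t_0')\max|\tilde\lambda^{(k)}|$. Since $T-t_0'$ is small, we obtain
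\[
\|\tilde x\|_{C^k[0,T]}+\|\tilde\lambda\|_{C^k[0,T]}\le K(|\sigma|+\eps^2).
\]

Suppose that $|\sigma|/\eps^2\to\infty$ along a sequence. Then $\tilde\lambda^{(k)}/\sigma$ is bounded and converges on $[0,t_*)$ to $\partial_\sigma\lambda^{(k)}$, which is unbounded. This is a contradiction, so $\sigma=O(\eps^2)$. As $Y=\lambda+O(\eps)$ in $C^1$, we obtain (b) for every $\sigma\in\Sigma_0$.

\emph{Step 4: the connection.} Put $\sigma''=\inf\Sigma_+$ and $\sigma'=\sup(\Sigma_-\cap[-\sigma_0,\sigma''])$. Then $[\sigma',\sigma'']\subset\Sigma_0$. By continuity, $\lambda^{(m)}(T)=-M$ at $\sigma'$ and $\lambda^{(m)}(T)=M$ at $\sigma''$. At time $T$, all these solutions are $o(1)$-close to one point of $S_r$. By Proposition~\ref{p3}, the two extreme solutions leave its neighbourhood within a time $o(1)$, one with $\lambda\le\Pi$ and the other with $\lambda\ge\Pi$. By (F2), they lie on opposite sides of $W^s(S_{r,\eps})$. Hence some $\sigma_c\in[\sigma',\sigma'']$ gives an orbit in $W^s(S_{r,\eps})$.

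No $\sigma\in\Sigma_\pm$ has the property in (a), since its force becomes zero or large by time $T+o(1)$. Suppose that two points of $\Sigma_0$ have it, and form the quotient of Step~2. It is polynomially bounded in $\eps^{-1}$ at time $t_\eps$, and exponentially large at time $T$. The argument for \eqref{f2}, with $\hat\ell=\hat\lambda^{(k+1)}$, then shows that at time $T$
\[
\hat Y\asymp\Omega^{-k-1}\hat\ell,\qquad \dot{\hat Y}\asymp\Omega^{-k}\hat\ell,\qquad \hat x=O(\Omega^{-k-2}\hat\ell).
\]
So every limiting direction of the chord between the two points lies in the fast plane, and its components $y_2$ and $w_2$ have the same sign. But the only fast direction tangent to $W^s(S_r)$ is the stable eigenvector of the layer problem, whose components have opposite signs. This contradiction proves (a).\qed

\subsection{Proofs of Theorem~\ref{t3} and Corollary~\ref{c1}}

\begin{proof}[Proof of Theorem~\ref{t3}]
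The terms of order less than $j$ in the expansions of $x$ and $Y$ are smooth on $[0,t_*]$. The pair $(x_j,\lambda_j)$ solves the linearized rigid equations with a smooth forcing. So $\A_j$ exists and is nonzero, by Proposition~\ref{p1}(c).

Extend the terms of order less than $j$ smoothly past $t_*$. Let $\bar x$ and $\bar Y$ be their sums, and define $\bar\lambda$ by the last equation in \eqref{con}. In the errors of the other two equations, the coefficients of $\eps^0,\dots,\eps^{j-1}$ are flat at $t_*$. These errors are therefore $O(\eps^j)$, with all derivatives, for $t\le t_*+\eps^{1/2}$.

We apply Lemma~\ref{l3} with $h=\eps^j$ and $m'=m$, for as long as the solution is in the block and $t\le t_*+\eps^{1/2}$. Before $t_*$, the quotient $\hat\lambda$ converges to $\lambda_j$ plus a smooth function. By Proposition~\ref{p2}(i), $\hat\lambda^{(m)}$ has the sign of $\A_j$ from some fixed time before $t_*$ onwards. By (ii), $\int|\hat\lambda|\le K$ while $p\ge0$. So $x-\bar x=O(\eps)$ there, and $t_\eps\le t_*+O(\eps)$. By (iii), $\eps^j|\hat\lambda^{(m)}|$ would exceed $2M$ before time $t_*+\eps^{1/2}$.

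Hence the solution leaves the block before that time. Since $|\bar\lambda^{(m)}|<M$, it leaves with the sign of $\A_j$. Section~\ref{block} now gives the outcome.

For the last assertion, take $\sigma=\sum_l s_l\eps^l$. Once the lower order terms are smooth, $\A_j$ is an affine function of $s_j$ with slope $\A'(0)>0$. So $\A_j=0$ determines the coefficients $s_j$ in turn. By the first part, $\sum_{l\le j}s_l\eps^l\pm\eps^j\in\Sigma_\pm$. Steps 1 and 2 above then give $\sigma_c=\sum_{l\le j}s_l\eps^l+O(\eps^j)$ for every $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Since $\xi<1$, Proposition~\ref{p1}(a),(d) shows that every jam orbit other than $\gamma^s$ has $\A>0$. At $\theta_1$ we have $c_+=\sec\theta_1$ and $q_+=-(\mu+\tan\theta_1)$, and both are constant along the flow of $Z$. Apply Theorem~\ref{t1} with $I_1>v_*/|q_+|$. The slip velocity vanishes at the impulse $v_*/|q_+|+o(1)$, which gives the stated limit. There $\lambda\to\infty$ and $q_+<0<q_-$. So both slip vector fields point towards $v=0$, and the rod sticks.

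For (b), Theorem~\ref{t2} gives the upper bounds. Since $w_2=0$ on $\gamma^s$, it remains to show that $\lambda_0$ is not constant. If it were, then
\[
\frac{d}{d\theta}\,\frac{1-\lambda_0p}{\sin\theta}=\frac{d\phi^2}{d\theta}=2\lambda_0c_+
\]
on an interval, and hence identically. There can be no pole at $\theta=0$, so $\lambda_0=1/(1+\alpha)$. But then the left hand side equals $-\lambda_0c_+$, a contradiction.
\end{proof}

\section{Discussion and Conclusions}\label{s5}

We have shown that the continuation of a jam orbit with $\A\neq0$ can be read off from the rigid equations. In the limit $\eps\to0$, the state jumps from $x_*$ along the flow of $Z$. Neither this jump nor its leading order delay depends on the damping or on the nonlinear part of the contact law. The flight that occurs for $\A<0$ disappears in the limit.

The impact cannot end early in slip, because it starts late. By the time the impulse is appreciable, $|p|$ is of order $(\eps\ln\eps^{-1})^{2/3}$. The impulse is then delivered in a time that is shorter by a factor $\ln\eps^{-1}$, so $p$ cannot return to zero. This factor grows very slowly. Our result therefore does not exclude the lift-off in slip discussed in \cite{NVC} at moderate stiffness or large slip velocity.

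Theorem~\ref{t2} answers the question of \cite{KH}. For every non-integer $\xi>1$ with $Xb(x_*)<0$, the weak canard exists and starts on the original Fenichel manifold. It is isolated there, in the sense of Theorem~\ref{t2}(a), although the slow flow contracts towards it.

We have assumed $\delta>0$ and a nondegenerate node, and we have not followed the motion after sticking. We make no prediction when every term $\lambda_j$ is smooth. In that case the outer expansion cannot be expected to suffice: by Theorem~\ref{t2}, an exponentially small change of the initial point can alter the outcome.

\appendix

\section{Proof of Proposition~\ref{p1}}\label{aA}

We use $r=p$ as the independent variable, and put $\xi(x)=-Zb/Xp$. By \eqref{id}, a rigid solution satisfies
\begin{equation}\label{A1}
r\frac{d\lambda^{(i)}}{dr}=-(i+1-\xi(x))\lambda^{(i)}+\frac{R_i}{Xp},\qquad \frac{dx}{dr}=\frac{X+\lambda Z}{Xp}.
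\end{equation}
Here $\lambda^{(i)}$ is still the derivative with respect to $t$. Below, $\vartheta>0$ is arbitrarily small and $\beta>0$ is a small fixed exponent.

\emph{(a)} For $i=0$, variation of constants gives $\lambda=O(1+r^{\xi-1-\vartheta})$. Hence $x-x_*=O(r^\beta)$. Suppose the estimate in (a) holds for all orders below $i$. A monomial \eqref{mono} has either at most one unbounded factor, of order below $i$, or at least two, each of which brings a power $r^{\xi-\vartheta}$. So $R_i=O(1+r^{\xi-1-i+\beta})$, and \eqref{A1} gives the estimate for $i$. For $i>\xi-1$ we then have
\begin{equation}\label{A2}
\frac{d}{dr}\big(r^{i+1-\xi}\lambda^{(i)}\big)=r^{i-\xi}\Big((\xi(x)-\xi)\lambda^{(i)}+\frac{R_i}{Xp}\Big)=O(r^{\beta-1}),
\end{equation}
after decreasing $\beta$. So the limit \eqref{amp} exists. Multiplying \eqref{id} by $r^{i+1-\xi}$ shows that it is independent of $i$.

Suppose $\A=0$. We know that $\lambda^{(i)}=O(r^{-\vartheta})$ for $i\le\xi-1$. If this holds for all orders below some $i>\xi-1$, then $R_i=O(r^{-\vartheta})$. The integrating factor of \eqref{A1} is comparable to $r^{i+1-\xi}$, and we may integrate from $r=0$. This gives $\lambda^{(i)}=O(r^{-\vartheta})$. So all derivatives are integrable, and hence all are bounded.

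If $\A\neq0$, the stated behaviour follows by integrating \eqref{amp}. If $\xi>1$ or $\A=0$, then $\dot\lambda$ is integrable and $p\dot\lambda\to0$. The case $i=0$ of \eqref{id} then gives the formula for $\lambda_*$.

\emph{(b)} Start the solutions at a small value $r=r_0$. While $x$ is near $x_*$, \eqref{A1} gives $\int_r^{r_0}|\lambda|\le C(r_0+|b(r_0)|)$. So nearby solutions stay near $x_*$, and the estimates above are uniform, with $\xi$ taken at the end point of each solution.

Let $\sigma$ be a coordinate of the initial point, and differentiate at fixed $r$. Then $\zeta=\partial_\sigma x$ satisfies
\[
\frac{d\zeta}{dr}=O(r^{\beta-1})\zeta+O(1)\partial_\sigma\lambda,\qquad r\frac{d\,\partial_\sigma\lambda}{dr}=(\xi(x)-1)\partial_\sigma\lambda+O(r^{\beta-1})\zeta,
\]
where $\beta<\min(1,\xi)$. With $H=\sup_{[r,r_0]}|\zeta|$, we get $|\partial_\sigma\lambda|\le C(K+H)r^{\beta-1}$ and $H\le K+Cr_0^\beta(K+H)$. So $\zeta$ is bounded if $r_0$ is small.

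The induction in (a) now applies to the differentiated equations. It gives the same bounds for the $\sigma$-derivatives of $x-x_*$, $\lambda^{(i)}$ and $R_i$. The $\sigma$-derivative of \eqref{A2} is therefore uniformly integrable as well, the exponent contributing only a factor $\ln r$. Thus \eqref{amp} converges in $C^1$.

\emph{(c)} Differentiating the linearized equations gives \eqref{A1} for $\hat\lambda^{(i)}$, with $R_i$ replaced by a linear combination of $1,\hat x,\hat\lambda,\dots,\hat\lambda^{(i-1)}$ with smooth coefficients. We bound $\hat x$ as in (b) and repeat (a). Since $\lambda_0$ is smooth, variations at fixed $t$ and at fixed $r$ differ by bounded terms. Differentiating the other factors in \eqref{amp} contributes nothing in the limit. This identifies the amplitude of an unforced solution with $d\A$.

Suppose $d\A=0$. Then the fundamental matrix of the linearized equations is smooth up to $t_*$. Since $Zp=0$, the divergence of $X-(b/p)Z$ along $x_0$ equals $\xi/(t-t_*)$ plus a smooth function. By Liouville's formula, the determinant is $(t_*-t)^\xi$ times a smooth nonzero function. Hence $\xi\in\mathbb N$.

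\emph{(d)} Here $(r,b)$ are coordinates, and $r\,db/dr=(rXb-bZb)/Xp$. The $b$-derivative of the right hand side is $\xi+O(r+|b|)$. So the difference $g$ of the two forces is $(D+o(1))r^{\xi-1}$ with $D\ne0$.

Let $i$ be the least integer above $\xi-1$, and let $\tilde\A$ be the difference of the amplitudes. The derivative $\partial_r^i\lambda$ differs from $(Xp)^{-i}\lambda^{(i)}$ by monomials \eqref{mono}. So
\[
\partial_r^ig=\big((-1)^i\,\Gamma(i+1-\xi)\tilde\A+o(1)\big)r^{\xi-1-i}.
\]
We integrate $i$ times. If $\xi\notin\mathbb N$, then $g$ is a polynomial of degree less than $\xi-1$ plus $(\Gamma(1-\xi)\tilde\A+o(1))r^{\xi-1}$. So $D=\Gamma(1-\xi)\tilde\A$. If $\xi\in\mathbb N$, a nonzero $\tilde\A$ would produce a term $r^{\xi-1}\ln r$. So $\tilde\A=0$.\qed

\section{Proof of Lemma~\ref{l1}}\label{aB}

We first record a product estimate of Moser type. Let $g$ be a smooth function on an interval of length $L$, let $q\in\{2,\infty\}$, and put
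\[
|g|_N=\|g^{(N)}\|_q+L^{1/q-N}\|g\|_\infty .
\]
For $e\le j\le N$ and $e<N$, the Gagliardo--Nirenberg inequality \cite{Nir} gives
\[
\|g^{(j)}\|_{q/\vartheta}\le C\|g^{(e)}\|_\infty^{1-\vartheta}|g|_N^\vartheta,\qquad \vartheta=\frac{j-e}{N-e}.
\]
By scaling, $C$ is independent of $L$.

Now let $e_0\in\{0,2\}$ with $e_0<N$, and suppose that $|g^{(e)}|\le\eta'$ for all $e\le e_0$. By H\"older's inequality, $\|g^{(j)}\|_{q/\vartheta}\le C\eta'^{\,1-\vartheta}|g|_N^\vartheta$ for every $\vartheta$ between $(j-e_0)_+/(N-e_0)$ and $j/N$. Choosing exponents with sum one, we obtain, for $j_l\le N$,
\begin{equation}\label{prod}
\Big\|\prod_{l=1}^ng^{(j_l)}\Big\|_q\le C\eta'^{\,n-1}|g|_N\qquad\text{if}\quad \sum_l(j_l-e_0)_+\le N-e_0\ \text{ and }\ \sum_lj_l\ge N .
\end{equation}

Under \eqref{reg} we have $|x-x_*|\le C(\nu+t_*-t_0)$, while $p$ and $w$ are $O(t_*-t_0)+o(1)$. This gives (H1). For $t\le(t_0+t_*)/2$, (H2) follows from (F1). So we may assume $L=t-t_0\ge(t_*-t_0)/2$.

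By \eqref{id} and \eqref{con},
\[
B_{i+1}=-((i+1)Xp+Zb)\lambda^{(i)}+R_i .
\]
The coefficient of $\lambda^{(i)}$ is $a(i+1-\xi)+O(|x-x_*|)$. We apply \eqref{prod} to each monomial \eqref{mono}, with $g=I$, $e_0=0$, $\eta'=\nu$ and $N=\sum(j_l+1)$. If $N=i+1$, then $n\ge2$, and the bound is $C\nu\|\lambda^{(i)}\|_q+K$. If $1\le N\le i$, the bound is $C\|\lambda^{(N-1)}\|_q+K\le CL\|\lambda^{(i)}\|_q+K$. This proves the first inequality in (H2), once $\nu$ and $t_*-t_0$ are small. The same argument covers rigid solutions, for which $\mathcal N=0$.

For the second inequality, put $u=\eps Y$ and $J=\int_{t_0}^tY$. While $u$ is small,
\[
\eps\lambda=G(u,\eps\dot u)=g_1u+g_2\,\eps\dot u,\qquad \tfrac12\le g_1\le2,\quad \tfrac\delta2\le g_2\le2\delta .
\]
As $\lambda>0$, the function $u$ stays positive. Moreover $\dot u\le2\lambda/\delta-Y/(4\delta)$, and integration gives
\[
u+\frac{J}{4\delta}\le u(t_0)+\frac{2\nu}{\delta}.
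\]
So $u$ does remain small.

In the fast time $t/\eps$, the first two derivatives of $J$ are $u$ and $-w$. Thus $J$ and these two derivatives are bounded by $\eta'=C(\nu+t_*-t_0)$. The function $\eps\mathcal N$ is a smooth function of $(u,-w)$ that vanishes to second order at the origin. Its $i$th fast derivative is therefore a sum of products of $n\ge2$ fast derivatives of $J$, with bounded coefficients. Their orders are $j_l=i_l+e_l$, where $e_l\in\{1,2\}$, $i_l\ge0$ and $\sum i_l=i$. So \eqref{prod} applies with $g=J$, $e_0=2$ and $N=i+2$. Returning to the time $t$, we obtain
\[
\|\mathcal N^{(i)}\|_q\le C\eta'\eps\big(\|Y^{(i+1)}\|_q+L^{1/q-i-2}\big).
\]
This is the second inequality in (H2).\qed

\end{document}
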